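\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\qf}[1]{\langle #1\rangle}

\title[Permanents and Euler characteristics of symmetric powers]{Permanents and the $\A^1$-Euler characteristic of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pajwani, Rohrbach and Viergever computed the compactly supported $\A^1$-Euler characteristics of the symmetric powers of any $K_0$-\'etale linear variety, over any field of characteristic not $2$. We give a short elementary proof of their theorem. The permanent form on symmetric powers yields a unitriangular recursion, which shows that the trace form of an \'etale algebra determines the trace forms of its symmetric powers. This replaces both the Galois twisting argument and Serre's theorem on Witt invariants in the original proof. The existence of the Pajwani--P\'al power structure on the Grothendieck--Witt ring is obtained along the way.
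\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $k$ be a field of characteristic $\neq2$, and let $\GW(k)$ be its Grothendieck--Witt ring. Let $K$ be the Grothendieck ring of $k$-varieties modulo the relations $[X]=[Y]$ for universal homeomorphisms $X\to Y$, and put $\LL=[\A^1]$. A variety is \emph{$K_0$-\'etale linear} if its class lies in the subring of $K$ generated by $\LL$ and the classes of finite \'etale $k$-schemes. Cellular varieties are examples.

Two standard constructions provide the setting.
\begin{itemize}
\item[(A)] The compactly supported $\A^1$-Euler characteristic is a ring homomorphism $\chi\colon K\to\GW(k)$ with $\chi(\LL)=\qf{-1}$; see \cite[\S\S2--3 and Corollary 5.4]{BM}. For a finite \'etale scheme $E=\Spec A$, the element $\chi(E)$ is the class of the trace form $q_E(x,y)=\Tr_{A/k}(xy)$; see \cite[Theorem 1.9]{H}.
\item[(B)] There is a homomorphism $Z_t$ from the additive group of $K$ to the multiplicative group $1+tK[[t]]$ such that $Z_t([X])=\sum_n[X^{(n)}]t^n$ for quasi-projective $X$, where $X^{(n)}=X^n/S_n$; see \cite{GLM} and \cite[Lemma 6.7]{BM}. As usual, this formula defines $[X^{(n)}]$ for every variety $X$. It agrees with the class of the quotient whenever that is a variety, as one sees by cutting $X$ into affine pieces.
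\end{itemize}
For $\alpha\in k^\times$ put $\tau_\alpha=\qf2+\qf\alpha-\qf1-\qf{2\alpha}$.

\begin{theorem}\label{main}
There is a unique homomorphism $a_t=\sum_n a_nt^n\colon(\GW(k),+)\to1+t\GW(k)[[t]]$ such that
\begin{equation}\label{an}
a_n(\qf\alpha)=\qf{\alpha^n}+\binom n2\tau_\alpha\qquad(\alpha\in k^\times,\ n\geq0).
\end{equation}
For every $K_0$-\'etale linear variety $X$ and every $n\geq0$,
\[
\chi(X^{(n)})=a_n(\chi(X)).
\]
\end{theorem}

\subsection*{Previous work}
The existence of the power structure $(a_n)$ and the case $\dim X=0$ are due to Pajwani and P\'al \cite[Corollaries 3.26 and 4.30]{PP}. The general case is the main theorem of Pajwani, Rohrbach and Viergever \cite[Theorem 1.1]{PRV}. The proof in these two papers has five steps.
\begin{enumerate}
\item[(i)] Check that \eqref{an} respects the defining relations of $\GW(k)$.
\item[(ii)] Verify the formula by hand for quadratic and biquadratic algebras.
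\item[(iii)] Show, by a Galois twisting argument, that the formula is preserved under products with multiquadratic algebras.
\item[(iv)] Pass to all \'etale algebras by Serre's theorem \cite[Theorem 29.1]{GMS}, which says that a Witt invariant of \'etale algebras is zero if it vanishes on multiquadratic algebras over all extensions of $k$.
\item[(v)] Treat affine spaces by a lemma of G\"ottsche and Totaro \cite[Lemma 4.4]{G}.
\end{enumerate}

There is closely related work on the trace form of the scheme of $n$-element subsets of a finite \'etale scheme $E$. Brugall\'e and Wickelgren \cite{BW} prove identities for these forms, again using Serre's theorem. Recently Brazelton and Spitz \cite{BS} constructed a pre-$\lambda$-structure on $\GW(k)$, proved that it computes these forms, and deduced a new proof that they depend only on $q_E$.

\subsection*{What is new}
The contribution of this paper is the proof. In \cite{PP} and \cite{BS} one first constructs operations on $\GW(k)$ and then proves that they compute the trace forms in question. That these forms depend only on $q_E$ is a consequence. We prove this dependence first, directly from one identity of linear algebra, equation \eqref{key} below. Since the trace forms of algebras of degree at most $2$ generate $\GW(k)$ additively, the case of dimension zero then reduces to counting multisets on two points.

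This removes steps (i), (iii) and (iv), and the biquadratic part of (ii). The quadratic computation, which goes back to \cite[\S3.2]{PP}, and step (v) remain, and we prove both in full. No result of \cite{PP}, \cite{PRV}, \cite{GMS} or \cite{BS} is used. Beyond (A) and (B), we need only diagonalisation and Witt cancellation for quadratic forms, Galois descent, and basic facts about finite morphisms and quotients. The argument is the same in every characteristic $\neq2$.

\section{The trace form determines the symmetric powers}

Let $k_s$ be a separable closure of $k$ and let $\Gamma=\Gal(k_s/k)$. We identify a finite \'etale $k$-scheme $E$ with the finite $\Gamma$-set $E(k_s)$. Then $E^{(n)}$ is the $\Gamma$-set of multisets of size $n$ on $E$, that is, of functions $E\to\N=\{0,1,\dots\}$ with sum $n$.

If $E=\Spec A$, the primitive idempotents $e_x$ $(x\in E)$ of $A\otimes k_s=k_s^E$ form an orthonormal basis for $q_E$, and $\Gamma$ permutes them as it permutes $E$. This description lets us recognise sums of scaled trace forms. Let $b$ be a possibly degenerate symmetric bilinear form on a finite-dimensional $k$-space $V$. Write $[b]\in\GW(k)$ for the class of $b$ modulo its radical, and put $\qf0=0$. Suppose that $V\otimes k_s$ has an orthogonal basis which is a disjoint union of $\Gamma$-stable sets $F_j$, with $b(e,e)=w_j\in k$ for all $e\in F_j$. Taking $\Gamma$-invariants in $V\otimes k_s\cong\bigoplus_j k_s^{F_j}$ shows that $b$ is the orthogonal sum of the forms $q_{F_j}$ scaled by $w_j$. Hence
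\begin{equation}\label{descent}
[b]=\sum_j\qf{w_j}\,\chi(F_j).
\end{equation}

For a finite family $\mu=(\mu_i)$ in $\N$, put $|\mu|=\sum_i\mu_i$. Let $C_\mu(E)$ be the $\Gamma$-set, possibly empty, of families $(T_i)$ of pairwise disjoint subsets of $E$ with $\#T_i=\mu_i$.

\begin{proposition}\label{invariance}
For a finite \'etale $k$-scheme $E$, the classes $\chi(C_\mu(E))$ and $\chi(E^{(n)})$ depend on $E$ only through $\chi(E)$.
\end{proposition}

\begin{proof}
Write $E=\Spec A$. Give $\Sym^nA$ the classical permanent form (the factorial symmetric power of \cite{McG}):
\[
(x_1\cdots x_n,\ y_1\cdots y_n)\longmapsto\sum_{\pi\in S_n}\prod_{i=1}^n q_E(x_i,y_{\pi(i)}).
\]
For $\mu=(\mu_1,\dots,\mu_r)$, let $b_\mu$ be the tensor product of these forms on $\bigotimes_i\Sym^{\mu_i}A$. Its isometry class depends only on that of $q_E$. By Witt cancellation, $[b_\mu]$ therefore depends only on $\chi(E)$.

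Over $k_s$, this space has the basis of monomials
\[
e^f=\bigotimes_{i=1}^r\prod_{x\in E}e_x^{f_i(x)},\qquad f=(f_1,\dots,f_r)\colon E\to\N^r,\quad\sum_{x\in E}f(x)=\mu,
\]
which is permuted by $\Gamma$. Because the $e_x$ are orthonormal, each permanent counts the matchings of equal factors. So the $e^f$ are orthogonal, and $b_\mu(e^f,e^f)=\prod_{i,x}f_i(x)!$.

Define the \emph{type} of $f$ to be the family $\nu=(\nu_v)$, where $\nu_v=\#f^{-1}(v)$ and $v$ runs over the nonzero vectors of $\N^r$ with $v_i\leq\mu_i$ for all $i$. Every type is a solution of $\sum_v\nu_v\,v=\mu$. The solutions form a finite list which does not depend on $E$. For each $\nu$ in this list, the map $f\mapsto(f^{-1}(v))_v$ identifies the $\Gamma$-set of functions of type $\nu$ with $C_\nu(E)$, and for all such $f$ we have
\[
b_\mu(e^f,e^f)=w_\nu:=\prod_v(v_1!\cdots v_r!)^{\nu_v}.
\]

Now $|\nu|\leq\sum_v\nu_v|v|=|\mu|$. Equality holds for exactly one $\nu$, namely the one with value $\mu_i$ at the $i$th unit vector and value $0$ elsewhere. For this $\nu$ we have $C_\nu(E)=C_\mu(E)$ and $w_\nu=1$. Thus \eqref{descent} gives
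\begin{equation}\label{key}
[b_\mu]=\chi(C_\mu(E))+\sum_{\substack{\sum\nu_vv=\mu\\ |\nu|<|\mu|}}\qf{w_\nu}\,\chi(C_\nu(E)).
\end{equation}
Induction on $|\mu|$, over families of all lengths, shows that $\chi(C_\mu(E))$ depends only on $\chi(E)$. Finally, for $r=1$ the decomposition by type reads $E^{(n)}=\coprod_{\sum\nu_vv=n}C_\nu(E)$, so the same holds for $\chi(E^{(n)})$.
\end{proof}

\begin{example}
Omitting $E$ from the notation $C_\mu(E)$, the first cases of \eqref{key} are
\begin{align*}
[b_{(1,1)}]&=\chi(C_{(1,1)})+\chi(E),\\
[b_{(2)}]&=\chi(C_{(2)})+\qf2\chi(E),\\
[b_{(3)}]&=\chi(C_{(3)})+\qf2\chi(C_{(1,1)})+\qf6\chi(E).
\end{align*}
In characteristic $3$ the form $b_{(3)}$ has a radical and the last term vanishes. This does no harm, since the induction needs only that the leading coefficient is $1$.
\end{example}

\section{Dimension zero}

Let $\zeta_t\colon K\to1+t\GW(k)[[t]]$ be the homomorphism obtained by applying $\chi$ to the coefficients of $Z_t$. Thus $\zeta_t(X)=\sum_n\chi(X^{(n)})t^n$.

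Put $s=\qf2$, so that $s^2=1$ and $\tau_\alpha=(1-s)(\qf\alpha-1)$. The identity $2x^2+2y^2=(x+y)^2+(x-y)^2$ gives $2s=2$. The form $2x^2-2y^2$ is hyperbolic, so $(1+\qf{-1})(1-s)=0$. Together these give
\begin{equation}\label{rel}
2(1-s)=0,\qquad\qf{-1}(1-s)=1-s.
\end{equation}

\begin{proposition}\label{dimzero}
There is a unique homomorphism $a_t$ satisfying \eqref{an}, and $\zeta_t(E)=a_t(\chi(E))$ for every finite \'etale $k$-scheme $E$.
\end{proposition}

\begin{proof}
Uniqueness holds because the $\qf\alpha$ generate $\GW(k)$ additively.

Let $B\subseteq K$ be the group of differences $[E]-[E']$ of finite \'etale schemes. Let $Q_\alpha=\Spec k[x]/(x^2-2\alpha)$. The basis $1,x$ shows that $\chi(Q_\alpha)=s+\qf\alpha$, so
\begin{equation}\label{gen}
\qf\alpha=\chi\bigl([Q_\alpha]-[Q_1]+1\bigr).
\end{equation}
Hence $\chi\colon B\to\GW(k)$ is surjective. By Proposition \ref{invariance}, $\zeta_t$ is trivial on its kernel. So there is a homomorphism $a_t$ with $\zeta_t=a_t\circ\chi$ on $B$. It remains to compute $a_t(u)$ for $u=\qf\alpha$.

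A multiset on the two-point set $Q_\alpha=\{y,y'\}$ is uniquely a multiple of $y+y'$, plus either nothing or a positive multiple of one point. This description is $\Gamma$-equivariant, so
\[
\zeta_t(Q_\alpha)=\frac1{1-t^2}\left(1+\frac{(s+u)t}{1-t}\right)=\frac{1+(s+u-1)t}{(1-t)(1-t^2)}.
\]
Expanding shows that $(1-st)\bigl(1+(s+u-1)t\bigr)=(1-t)(1+ut)+\tau_\alpha t^2$. Since $u^2=1$, we get
\begin{equation}\label{quad}
(1-st)\,\zeta_t(Q_\alpha)=\frac{1+ut}{1-t^2}+\frac{\tau_\alpha t^2}{(1-t)(1-t^2)}
=\sum_{n\geq0}\bigl(u^n+\lfloor n/2\rfloor\tau_\alpha\bigr)t^n.
\end{equation}
For $\alpha=1$ this says $(1-st)\zeta_t(Q_1)=(1-t)^{-1}=\zeta_t(1)$. By \eqref{gen},
\[
a_t(u)=\zeta_t(Q_\alpha)\,\zeta_t(Q_1)^{-1}\zeta_t(1)=(1-st)\,\zeta_t(Q_\alpha),
\]
which is the series \eqref{quad}. This proves \eqref{an}, because $2\tau_\alpha=0$ by \eqref{rel} and $\lfloor n/2\rfloor\equiv\binom n2\pmod 2$.
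\end{proof}

\section{Affine factors}

The next lemma and the idea of its proof are due to G\"ottsche and Totaro \cite[Lemma 4.4]{G}. We include the proof for completeness.

\begin{lemma}\label{affine}
For a smooth affine variety $X$, we have $[(X\times\A^1)^{(n)}]=\LL^n[X^{(n)}]$ in $K$.
\end{lemma}

\begin{proof}
First, a morphism of varieties which is bijective on points over an algebraic closure $\bar k$ gives an equality of classes in $K$. Indeed, it is radicial and surjective. Over some dense open subset of the target it is finite, hence a universal homeomorphism, and noetherian induction handles the complement.

For a partition $\lambda=(\lambda_1,\dots,\lambda_r)$ of $n$, let $U_\lambda\subseteq X^r$ be the open set of tuples of distinct points, and let $G_\lambda\subseteq S_r$ be the stabiliser of $\lambda$. The group $G_\lambda$ acts freely on $U_\lambda$. Elementary symmetric functions identify
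\[
P_\lambda:=\prod_j(\A^1)^{(\lambda_j)}=\prod_j\A^{\lambda_j}=\A^n,
\]
and $G_\lambda$ acts linearly on this space by permuting the factors. By Galois descent, $W_\lambda=(U_\lambda\times P_\lambda)/G_\lambda$ is a vector bundle of rank $n$ over $U_\lambda/G_\lambda$. It is therefore Zariski locally trivial, and $[W_\lambda]=\LL^n[U_\lambda/G_\lambda]$.

By the universal property of quotients, which commute with flat base change, there are morphisms
\begin{align*}
\coprod_\lambda U_\lambda/G_\lambda&\longrightarrow X^{(n)},&(x_j)_j&\longmapsto\sum_j\lambda_jx_j,\\
\coprod_\lambda W_\lambda&\longrightarrow(X\times\A^1)^{(n)},&(x_j,D_j)_j&\longmapsto\sum_j\{x_j\}\times D_j.
\end{align*}
Both are bijective on $\bar k$-points: the inverse groups the points of a multiset according to their images in $X$. Summing over $\lambda$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
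The first assertion is part of Proposition \ref{dimzero}. Put $\epsilon=\qf{-1}$. By \eqref{rel} we have $\tau_{-\alpha}=\tau_\alpha=\epsilon\tau_\alpha$. As observed in \cite[\S2.2]{PRV}, it follows that
\[
a_t(\epsilon q)=a_{\epsilon t}(q)\qquad(q\in\GW(k)),
\]
since both sides are homomorphisms in $q$ and, by \eqref{an}, they agree on each $\qf\alpha$.

Let $E$ be finite \'etale and let $m\geq0$. Applying Lemma \ref{affine} $m$ times, then Proposition \ref{dimzero}, then the last identity, we obtain
\[
\zeta_t(E\times\A^m)=\zeta_{\epsilon^mt}(E)=a_{\epsilon^mt}(\chi(E))=a_t(\epsilon^m\chi(E))=a_t\bigl(\chi(E\times\A^m)\bigr).
\]
So the homomorphisms $\zeta_t$ and $a_t\circ\chi$ agree on the subgroup of $K$ generated by the classes $[E]\LL^m$. Products of finite \'etale schemes are finite \'etale, so this subgroup is the subring generated by $\LL$ and the classes $[E]$. It therefore contains the class of every $K_0$-\'etale linear variety $X$. Comparing coefficients of $t^n$ gives $\chi(X^{(n)})=a_n(\chi(X))$.
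\end{proof}

\end{document}
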